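\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EX}{\mathcal{E}}
\newcommand{\prior}{\mathcal{P}}
\newcommand{\REW}{\mathtt{REW}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\BIC}{\mathtt{OPT}_{\mathtt{BIC}}}
\newcommand{\Switch}{\mathtt{Switch}}

\title{The Price of Incentivizing Exploration in a Changing World}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recommendation system learns about products only when its users try them, and users try only what they expect to be best. If product quality is fixed, the system can eventually stop asking users to experiment. If quality keeps changing, it must ask forever. We determine the long-run cost of incentives in this situation. Each arm follows a hidden Markov chain, no payments are allowed, and each agent knows her arrival time and must be exactly incentivized to obey. For independent arms, under a generic no-ties condition, we show that the cost is zero: an incentive-compatible policy matches the best unconstrained policy on the explorable arms. When each arm occasionally resets, the total loss is bounded by an explicit constant for all time horizons. We also give a polynomial-time reduction that makes any bandit algorithm incentive-compatible, and we characterize the explorable arms. For correlated arms we characterize the optimal long-run reward and show that incentives can cost nearly half of it.
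\end{abstract}

\section{Introduction}

Restaurants change chefs, roads become congested, and sellers improve or decline. A platform that recommends such things cannot rely on old feedback. It has to send some users back to options that looked bad the last time anyone tried them. These users pay for information that benefits others, and they are free to ignore the advice.

The literature on \emph{incentivized exploration}, started by \cite{KMP14,CH18}, resolves this conflict by controlling information. A principal observes past outcomes and recommends an action (an ``arm'') to each arriving agent. The agent cannot tell whether she is being asked to explore or to exploit, and she obeys if doing so is optimal on average. Such a policy is called Bayesian incentive-compatible (BIC). The theory is well developed when the state of the world is drawn once and for all. In particular, for independent arms, incentives add only an initial data-collection cost to the regret of Thompson Sampling \cite{SS23}.

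These results rely on the permanence of data. Once the principal has learned that an arm is best, she can use that fact to reward obedient agents for the rest of time. In a changing world her knowledge expires, and an optimal policy may explore in a constant fraction of all rounds. It has been open whether exact incentive compatibility then costs a constant amount \emph{per round}. The closest result \cite{RBR26} allows rewards to drift, but provides only approximate incentives, and only to agents who are uncertain about their arrival time.

\xhdr{Our scope.}
There are $K$ arms, and each evolves as a hidden Markov chain whether or not it is chosen. The model is common knowledge and the states are not. Our benchmark is the best policy that \emph{ignores incentives} but uses only \emph{explorable} arms, those that some BIC policy can recommend. No BIC policy can beat this benchmark. We prove the following for instances without exact ties, which we call non-degenerate.

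\begin{itemize}
\item If the arms are independent and each resets with probability $p>0$ per round, a single BIC policy is within
\[ 2T_0+O\!\left(\tfrac{K\log K}{p}\cdot\log(1+1/s)\right) \]
of the benchmark in total reward, for every horizon (Theorem~\ref{thm:main}). Here $T_0$ and $s$ describe a warm-up: after $T_0$ rounds, every explorable arm can be recommended with incentive margin $s$. The bound involves neither the horizon nor any gap between competing policies. The $\log(1/s)$ term is necessary (Claim~\ref{cl:lower}).
\item For independent arms, with or without resets, any bandit algorithm can be made BIC in polynomial time, given a warm-up, with arbitrarily small loss per round (Theorem~\ref{thm:blackbox}).
\item For correlated arms, the optimal long-run reward is unchanged if incentive constraints are imposed only on average over time (Theorem~\ref{thm:corr}). It can be close to $1/2$ while the benchmark is close to $1$.
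\end{itemize}

\xhdr{Explorability.}
With fixed independent arms, explorability is decided by comparing arms in pairs \cite{SS23}. This fails in a changing world. To promote a weak arm, the principal needs recent bad news about all of its rivals, but she can inspect only one arm per round. We give a threshold criterion for explorability. For two-state arms, the threshold is the value of a linear program that assigns rivals to recent rounds.

\xhdr{Our techniques.}
The main step turns an agent's deviation into a policy. Suppose agents who are told to choose arm $a$ would do better, on average, with arm $b$. The principal cannot simply substitute $b$ for $a$, since her policy needs the feedback from $a$. However, she can generate this feedback herself, from a private simulation of arm $a$. By independence, the other arms are then used exactly as before. It follows that the time-averaged incentive to obey the recommendation ``$a$'' is at least the value of observing arm $a$.

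To pass from time averages to individual rounds, we start the policy at a random time whose distribution grows geometrically. The growth is slow when some arm has little informational value. We therefore introduce arms in stages, chosen by charging a fee for each observed arm. A stage is then slow only when little reward is at stake, and the two effects cancel in the final bound.

\xhdr{Discussion.}
We assume that the principal can commit to a policy and that choosing an arm does not affect its evolution. Examples~\ref{ex:tie} and~\ref{ex:corr} show that the long-run result needs both non-degeneracy and independence. We do not know whether the dependence on $K$ and $p$ in Theorem~\ref{thm:main} is optimal.

\xhdr{Related work.}
For a fixed state, see \cite{KMP14} on optimal policies for two arms, \cite{MSS20,SS23} on regret, \cite{MSSW22,IMSW19} on explorability, and the survey \cite{S23}. We use several ideas from these papers. Hiding a small amount of exploration inside a strictly incentive-compatible policy is from \cite{MSS20}. Geometric growth of the exploration probability appears in \cite{KMP14,SS23}. Averaging policies so as to cover all explorable actions appears in \cite{MSSW22,IMSW19}. Running one policy inside another by resampling its input is how \cite{IMSW19} prove their information-monotonicity lemma. Their simulating policy has more information than the simulated one, whereas ours has less.

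For two fixed arms, \cite{KMP14} observe that incentives align with welfare if agents do not know their arrival times; see also \cite{BBLT20}. Ramalingam, Bastani and Roth \cite{RBR26} develop this observation through swap regret, for slowly moving rewards. Their guarantees are approximate but, unlike ours, do not require the principal to know the prior. Changing environments have also been studied with monetary incentives \cite{VSA18,CC24}, and with long-lived drivers choosing between two roads \cite{MPOA20}. Absent incentives, our model is a restless bandit problem \cite{W88} with hidden states. Approximation algorithms for the two-state case are given in \cite{GMS10}.

\section{Model and Preliminaries}\label{sec:model}

There are $K\ge2$ arms. The \emph{state} $\omega_1,\omega_2,\ldots$ is a Markov chain on a finite set, started from a stationary distribution $\prior$. In round $t$, the principal recommends an arm $a_t$ to a new agent. An agent who chooses arm $a$ receives reward $u_t(a)=u(a,\omega_t)\in[0,1]$. The principal then observes an \emph{outcome} $o(a,\omega_t)$, which includes the reward. Finitely supported noise can be made part of the state. We write $\mu_a=\E[u_t(a)]$ and number the arms so that $\mu_1\ge\dots\ge\mu_K$.

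The arms are \emph{independent} if $\omega_t=(\omega^1_t,\dots,\omega^K_t)$ consists of independent Markov chains, and the outcome of arm $a$ depends only on $\omega_t^a$. They are \emph{$p$-resetting} if, in addition, the transition matrix $P_a$ and the stationary distribution $\prior_a$ of each arm satisfy $P_a(x,y)\ge p\,\prior_a(y)$ for all $x,y$. Equivalently, each chain can be generated so that in each round, with probability $p$, its state is redrawn from $\prior_a$. Chains whose transition probabilities are all positive satisfy this for some $p>0$.

A \emph{policy} $\pi$ chooses $a_t$ from past outcomes and private randomness. We write $R_t^\pi=\E[u_t(a_t)]$ and $\REW(\pi,T)=\sum_{t\le T}R^\pi_t$. A \emph{window} is a set of consecutive rounds.

\xhdr{Incentives.}
Agent $t$ knows $t$, the instance and the policy. She sees only her recommendation, and assumes that earlier agents obeyed theirs. Define the \emph{margin}
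\[ g^\pi_t(a,b)=\E\big[(u_t(a)-u_t(b))\cdot\one\{a_t=a\}\big]\in[-1,1]. \]

\begin{definition}
A policy $\pi$ is \emph{BIC} if $g^\pi_t(a,b)\ge0$ for all rounds $t$ and all arms $a,b$.
\end{definition}

Always recommending arm $1$ is BIC. We use two facts throughout. First, if a policy is selected by a private coin, then rewards and margins are averaged accordingly. Second, suppose a \emph{fresh copy} of $\pi$, which ignores the past, is started in round $j$. By stationarity, its reward and margins in round $t\ge j$ are those of $\pi$ in round $t-j+1$.

\xhdr{Explorability and benchmarks.}
An arm is \emph{explorable} if some BIC policy recommends it with positive probability in some round. Let $\EX$ be the set of such arms; note that $1\in\EX$. Arm $a$ is \emph{strictly explorable} if, for some BIC policy $\pi$ and some round $t$, we have $g_t^\pi(a,b)>0$ for all $b\ne a$. The instance is \emph{non-degenerate} if every explorable arm is strictly explorable.

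Let $\OPT(T)$ be the maximum of $\REW(\pi,T)$ over all policies, BIC or not, that recommend only arms in $\EX$. Let $\BIC(T)$ be the supremum over BIC policies, so that $\BIC(T)\le\OPT(T)$. Starting a fresh copy shows that $\OPT$ is superadditive. By Fekete's lemma,
\[ W:=\lim_{T\to\infty}\OPT(T)/T=\sup_T\OPT(T)/T. \]

\section{Explorability}\label{sec:expl}

We first describe what can be done with strictly explorable arms, and then determine which arms these are.

\xhdr{Warm-up policies.}
The next three lemmas do not assume independence.

\begin{definition}
Let $s\in(0,1]$. A \emph{$(T_0,s)$-warm-up} for a set $J$ of arms is a BIC policy with $g_t(a,b)\ge s$ for all $t>T_0$, $a\in J$ and $b\ne a$. If $J$ is not mentioned, then $J=\EX$.
\end{definition}

\begin{lemma}\label{lem:warm}
Suppose each arm $a\in J$ has a BIC policy $\sigma_a$ with $g_{t_a}(a,b)\ge s_a>0$ for all $b\neq a$. Then $J$ has a $(T_0,s)$-warm-up with $T_0=\max_a t_a$ and $s=\min_a s_a/(Kt_a)$. In particular, an instance has a warm-up if and only if it is non-degenerate.
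\end{lemma}

\begin{proof}
Draw $a\in J$ uniformly, and then $j\in\{0,\dots,t_a-1\}$ uniformly. Recommend arm $1$ for $j$ rounds. After that, run the first $t_a$ rounds of $\sigma_a$ repeatedly, using fresh copies. Each branch is BIC. For every $t\ge t_a$, exactly one value of $j$ makes round $t$ the last round of a copy, and this branch contributes at least $s_a/(Kt_a)$ to $g_t(a,b)$.
\end{proof}

\begin{lemma}\label{lem:hide}
Let $J$ have a $(T_0,s)$-warm-up. Let $\pi$ satisfy $g_i^\pi(a,b)\ge0$ for all $i\le t$, all $a\notin J$ and all $b$. Then the following policy is BIC. With probability $1-s/2$, run the warm-up. Otherwise, run a fresh copy of $\pi$ in rounds $T_0+1,\dots,T_0+t$, and recommend arm $1$ in all other rounds.
\end{lemma}

\begin{proof}
A branch can have a negative margin only for an arm $a\in J$ and in a round after $T_0$. There the total margin is at least $(1-s/2)s-s/2\ge0$.
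\end{proof}

As a consequence, deviations to non-explorable arms can be ignored.

\begin{lemma}\label{lem:inside}
Consider a non-degenerate instance and a policy $\pi$ that recommends only arms in $\EX$. If $g^\pi_t(a,b)\ge0$ for all $t$ and all $a,b\in\EX$, then $\pi$ is BIC.
\end{lemma}

\begin{proof}
Suppose $g_t^\pi(a,b)<0$ for some $a\in\EX$ and $b\notin\EX$. Let $H=\{a_t=a\}$, and let $c$ maximize $\E[u_t(c)\mid H]$ over all arms. Given $H$, arm $b$ is strictly better than $a$, and $a$ is at least as good as every arm in $\EX$. Hence $c\notin\EX$. Modify $\pi$ to recommend $c$ in round $t$ on the event $H$. The margins of $c$ are nonnegative, so Lemma~\ref{lem:hide} with $J=\EX$ gives a BIC policy that recommends $c$ with positive probability. This is a contradiction.
\end{proof}

\xhdr{Thresholds for independent arms.}
For $k\ge2$, let
\[ \ell_k=\inf\ \max_{b<k}\ \E[u_t(b)\mid H]. \]
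The infimum is over policies that recommend only arms $1,\dots,k-1$, rounds $t$, and events $H$ of positive probability that are determined by the policy's coins and the outcomes before round $t$.

\begin{claim}\label{cl:threshold}
Assume independent arms.
\begin{itemize}
\item[(a)] If $\mu_k<\ell_k$, then none of the arms $k,\dots,K$ is explorable.
\item[(b)] If $\mu_1>\dots>\mu_K$ and $\mu_j>\ell_j$ for $j=2,\dots,k$, then arms $1,\dots,k$ are strictly explorable.
\end{itemize}
\end{claim}

\begin{proof}
(a) Take a BIC policy, and the first round $t$ in which it recommends some arm $j\ge k$ with positive probability. The event $H=\{a_t=j\}$ is independent of arm $j$. So $\E[u_t(j)\mid H]=\mu_j\le\mu_k<\ell_k$, and some arm $b<k$ is a profitable deviation. This is a contradiction.

(b) Arm $1$ has positive margins in round $1$. Suppose arms $1,\dots,j-1$ are strictly explorable, so that they have a warm-up. Take a policy, a round $t$ and an event $H$ that witness $\mu_j>\ell_j$, and modify the policy to recommend $j$ in round $t$ on $H$. The margin against each $b<j$ is positive by the choice of $H$. The margin against each $b>j$ is $(\mu_j-\mu_b)\Pr[H]>0$. Now apply Lemma~\ref{lem:hide}.
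\end{proof}

Thus the instance is non-degenerate whenever the means are distinct and $\mu_k\ne\ell_k$ for all $k$. Since $\ell_k$ does not depend on arm $k$, this holds after almost every shift of the arms' rewards by constants.

A \emph{two-state arm} $b$ is either good or bad, each with positive probability, and its outcome reveals which. Its reward is $l_b$ when bad and is larger when good. In each round it keeps its state with probability $\rho_b\in[0,1)$, and otherwise resets.

\begin{claim}\label{cl:lp}
For independent two-state arms,
\[ \ell_k=\min_x\ \max_{b<k}\Big(\mu_b-(\mu_b-l_b)\sum_{i<k}x_{b,i}\,\rho_b^{\,i}\Big), \]
where $x$ ranges over the doubly stochastic $(k-1)\times(k-1)$ matrices.
\end{claim}

\begin{proof}
If arm $b$ was last chosen $d_b$ rounds ago, its posterior mean is at least $\mu_b-(\mu_b-l_b)\rho_b^{d_b}$, with equality if it was bad then. We set $d_b=\infty$ if it was never chosen. The finite $d_b$ are distinct, so sorting them gives a permutation $\kappa$ of $\{1,\dots,k-1\}$ with $\kappa(b)\le d_b$. Taking $x_{b,i}=\Pr[\kappa(b)=i\mid H]$ proves ``$\ge$''.

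Conversely, by Birkhoff's theorem, any doubly stochastic $x$ is the expectation of a random permutation $\kappa$. Choose each arm $b<k$ in round $k-\kappa(b)$. Let $t=k$, and let $H$ be the event that all these outcomes are bad. This event is independent of $\kappa$, which proves ``$\le$''.
\end{proof}

For example, take rivals with $0/1$ rewards, mean $1/2$ and $\rho=1/2$. One such rival gives $\ell_2=1/4$, while three give $\ell_4=17/48$. So an arm with mean $1/3$ is explorable next to one rival, but not next to three.

At an exact tie, an arm can be explorable and yet useless to a BIC policy.

\begin{example}\label{ex:tie}
Let arm $1$ be one rival as above, so that $\ell_2=1/4$. Arm $2$ is independent of it and has i.i.d.\ rewards $z_t\in\{0,1\}$ with mean $1/4$. Let $y_t\in\{0,1\}^n$ be i.i.d.\ uniform strings. The outcome of arm $2$ in round $t$ is
\[ \big(z_t,\ y_t,\ y_{t-1}\oplus(z_{t+1},\dots,z_{t+n})\big). \]
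Two consecutive outcomes reveal the next $n$ rewards, and non-consecutive outcomes reveal nothing about future rewards.

Until arm $2$ has been chosen twice in a row, its posterior mean is $1/4$. A BIC policy can then recommend it only right after arm $1$ was seen to be bad, when the two arms tie. By induction, arm $2$ is never chosen twice in a row, and $\BIC(T)=T/2$. However, arm $2$ is explorable. Choosing it twice, and then for $n$ rounds exactly when $z_t=1$, earns $1/2+5n/8$ in $n+2$ rounds. Hence $W>1/2$ for $n\ge5$.
\end{example}

\section{Independent Arms}\label{sec:indep}

We now prove our main result. Throughout, let
\[ \tau=\frac{1+\ln K}{p}\qquad\text{and}\qquad \Lambda=\ln(1+1/s). \]

\begin{theorem}\label{thm:main}
Consider an instance with independent $p$-resetting arms and a $(T_0,s)$-warm-up. There is a BIC policy $\sigma$ such that, for every $T$,
\[ \REW(\sigma,T)\ \ge\ \OPT(T)-2T_0-27K\tau\Lambda. \]
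\end{theorem}

\subsection{A single set of observed arms}

For $S\subseteq\EX$, an \emph{$S$-policy} recommends only arms in $\EX$ and discards the outcomes of arms outside $S$. Let $V_S(n)$ be the largest reward of an $S$-policy in $n$ rounds. Like $\OPT$, this function is superadditive, and we set
\[ U_S=\lim_n V_S(n)/n=\sup_n V_S(n)/n. \]
Note that $U_\emptyset=\mu_1$ and $U_\EX=W$.

\xhdr{Deviations as policies.}
The following lemma needs only independence.

\begin{lemma}\label{lem:swap}
Let $\pi$ be an $S$-policy, let $a\in S$, and let $b\in\EX\setminus\{a\}$. There is an $(S\setminus\{a\})$-policy $\pi'$ with $R^{\pi'}_t=R^\pi_t-g^\pi_t(a,b)$ for all $t$.
\end{lemma}

\begin{proof}
Policy $\pi'$ privately simulates an independent copy of arm $a$, and runs $\pi$. When $\pi$ requests an arm $c\ne a$, it recommends $c$ and passes the outcome to $\pi$ if $c\in S$. When $\pi$ requests $a$, it recommends $b$, discards the outcome, and gives $\pi$ the outcome of the simulated copy.

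By independence, the copy together with the real arms $c\ne a$ has the same law as the real state process. So the request in round $t$ and the rewards $(u_t(c))_{c\ne a}$ have the same joint law as when $\pi$ is run for real. Therefore
\[ R_t^{\pi'}=\E\big[u_t(a_t)\one\{a_t\ne a\}+u_t(b)\one\{a_t=a\}\big]=R^\pi_t-g^\pi_t(a,b), \]
where the expectation is under $\pi$.
\end{proof}

\xhdr{The value of old data.}
Resets limit what a policy can gain from a head start.

\begin{lemma}\label{lem:window}
In any window of $n$ rounds, any $S$-policy earns at most $V_S(n)+\tau$. Consequently,
\[ nU_S-\tau\le V_S(n)\le nU_S. \]
\end{lemma}

\begin{proof}
Fix an $S$-policy $\pi$ and the window $m+1,\dots,m+n$. We build an $S$-policy that acts only in this window and uses no earlier outcomes. It privately simulates an independent copy $\tilde\omega$ of the state process, including the resets. Let $r_a$ be the first round after $m$ in which arm $a$ of the copy resets. Define
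\[ \hat\omega^a_t=\begin{cases}\tilde\omega_t^a & \text{if } t<r_a,\\ \omega_t^a & \text{if } t\ge r_a.\end{cases} \]
Given $r_a$ and the earlier path of the copy, both $(\tilde\omega^a_t)_{t\ge r_a}$ and $(\omega^a_t)_{t\ge r_a}$ are stationary chains with transition matrix $P_a$. Since the arms are independent, $\hat\omega$ has the same law as $\omega$.

The new policy runs $\pi$ on $\hat\omega$. The first $m$ rounds take place entirely in simulation. Within the window, it recommends what $\pi$ requests, and supplies the simulated or the real outcome as appropriate. From round $\max_a r_a$ on, its reward equals the reward of $\pi$ on $\hat\omega$. Since $\Pr[r_a-m-1>x]\le e^{-px}$, the expected number of earlier rounds in the window is at most
\[ \int_0^\infty\min\{1,Ke^{-px}\}\,dx=\tau. \]
The new policy earns at most $V_S(n)$, which proves the first statement. Applying it to $k$ consecutive windows gives $V_S(kn)\le k(V_S(n)+\tau)$. Letting $k\to\infty$ gives $nU_S\le V_S(n)+\tau$.
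\end{proof}

\xhdr{Optimal policies.}
We combine the two lemmas to bound the margins of an optimal policy.

\begin{lemma}\label{lem:opt}
For each $S\subseteq\EX$, there is an $S$-policy $\pi_S$ with the following properties.
\begin{itemize}
\item[(a)] It earns at least $nU_S-2\tau$ in every window of $n$ rounds.
\item[(b)] If $a\in\EX\setminus S$ and $b\in\EX$, then $g_t(a,b)\ge0$ for all $t$.
\item[(c)] If $a\in S$ and $b\in\EX\setminus\{a\}$, then every window $I$ satisfies
\[ \sum_{t\in I}g_t(a,b)\ \ge\ \big(U_S-U_{S\setminus\{a\}}\big)\,|I|-3\tau. \]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi^T$ be a deterministic $S$-policy that attains $V_S(T)$. For $n\le T$, Lemma~\ref{lem:window} and superadditivity give
\begin{equation}\label{eq:prefix}
\REW(\pi^T,n)\ \ge\ V_S(T)-V_S(T-n)-\tau\ \ge\ V_S(n)-\tau\ \ge\ nU_S-2\tau.
\end{equation}
Suppose $\pi^T$ recommends an arm $a\notin S$ after a history of positive probability. Then $a$ has the largest posterior mean in $\EX$, given the retained outcomes. Otherwise we could recommend a better arm and discard its outcome, which improves this round and changes no other. So $\pi^T$ satisfies (b) up to round $T$.

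For each $n$, there are finitely many deterministic behaviors in the first $n$ rounds. A diagonal argument gives an $S$-policy $\pi_S$ that, for each $n$, agrees in the first $n$ rounds with infinitely many $\pi^T$. It satisfies (b), and it satisfies \eqref{eq:prefix} for all $n$. Subtracting $\REW(\pi_S,m)\le mU_S$ from \eqref{eq:prefix} at $m+n$ gives (a).

For (c), apply Lemma~\ref{lem:swap} to $\pi_S$. The sum in question is the reward of $\pi_S$ in $I$ minus the reward of $\pi'$ in $I$. The former is at least $|I|\,U_S-2\tau$ by (a). The latter is at most $|I|\,U_{S\setminus\{a\}}+\tau$ by Lemma~\ref{lem:window}.
\end{proof}

\subsection{Switching between policies}

Our next subroutine converts margins over windows into margins in every round. It needs a warm-up, but neither independence nor resets.

\begin{definition}
Let $\eta\in(0,1]$ and $B\ge1$. A policy is \emph{$(\eta,B)$-sustainable} if it recommends only arms in $\EX$, and each pair of distinct arms $a,b\in\EX$ satisfies at least one of the following:
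\begin{itemize}
\item[(i)] $g_t(a,b)\ge0$ for all $t$;
\item[(ii)] $\sum_{t\in I}g_t(a,b)\ge\eta|I|-B$ for all windows $I$.
\end{itemize}
\end{definition}

\begin{algorithm}[h]
\caption{Subroutine $\Switch(\sigma,\pi,\eta,B)$}
\begin{algorithmic}[1]
\STATE \textbf{Input:} a BIC policy $\sigma$ and an $(\eta,B)$-sustainable policy $\pi$.
\STATE Let $\lambda=\eta/(2B)$. Let $M_t=0$ for $t\le T_0$, and $M_t=\min\{1,\ s(1+\lambda)^{t-T_0}-s\}$ for $t>T_0$.
\STATE Privately draw a round $\theta$ with $\Pr[\theta\le t]=M_t$.
\STATE Independently, select the warm-up with probability $\eta$, and $\sigma$ otherwise.
\STATE Follow the selected policy in rounds $t<\theta$.
\STATE From round $\theta$ on, follow a fresh copy of $\pi$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:switch}
The policy $\Switch(\sigma,\pi,\eta,B)$ is BIC, and $\theta-1\le T_0+4B\Lambda/\eta$ with probability $1$.
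\end{lemma}

\begin{proof}
We have $M_t=1$ once $t-T_0\ge\Lambda/\ln(1+\lambda)$. Since $\ln(1+\lambda)\ge\lambda/2$, the bound on $\theta$ follows.

In rounds $t\le T_0$, the policy is a mixture of BIC policies. By Lemma~\ref{lem:inside}, it remains to consider $t>T_0$ and distinct $a,b\in\EX$. Let $\nu_j=\Pr[\theta=j]$. The margin in round $t$ is at least
\begin{equation}\label{eq:margin}
(1-M_t)\,\eta s+\sum_{j\le t}\nu_j\; g^\pi_{t-j+1}(a,b).
\end{equation}
In case (i), this is nonnegative.

Consider case (ii), and let $\nu^*=\max_{j\le t}\nu_j$. The sequence $(\nu_j)$ is nondecreasing and then nonincreasing. So for $0<x<\nu^*$, the set $I_x=\{j\le t:\nu_j>x\}$ is an interval. Hence
\[ \sum_{j\le t}\nu_j\,g^\pi_{t-j+1}(a,b)
=\int_0^{\nu^*}\sum_{j\in I_x}g^\pi_{t-j+1}(a,b)\,dx
\ \ge\ \int_0^{\nu^*}\big(\eta|I_x|-B\big)\,dx
=\eta M_t-B\nu^*. \]
By construction, $\nu_j\le\lambda(s+M_{j-1})$, so $B\nu^*\le\eta(s+M_t)/2$. Therefore \eqref{eq:margin} is at least
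\[ \eta\Big(s+(1-s)M_t-\frac{s+M_t}{2}\Big). \]
This is nonnegative, because $s+(1-s)M_t\ge\max\{s,M_t\}$.
\end{proof}

\subsection{Main recommendation policy}

We use a sequence of sets $S_0,S_1,\dots,S_J\subseteq\EX$, and abbreviate $U_j=U_{S_j}$. Let $S_0=\emptyset$. As long as $U_{j-1}<W$, let
\begin{equation}\label{eq:eta}
\eta_j=\max_{S\subseteq\EX:\ |S|>|S_{j-1}|}\ \frac{U_S-U_{j-1}}{|S|-|S_{j-1}|},
\end{equation}
and let $S_j$ attain the maximum. The set $S=\EX$ is a candidate, so $\eta_j\in(0,1]$. The sizes increase, so the sequence ends after $J\le K$ steps, with $U_J=W$. The sets need not be nested.

\begin{claim}\label{cl:fee}
For $1\le j\le J$, the set $S_j$ maximizes $U_S-\eta_j|S|$ over all $S\subseteq\EX$. In particular, $\pi_{S_j}$ is $(\eta_j,3\tau)$-sustainable.
\end{claim}

\begin{proof}
The sets $S_j$ and $S_{j-1}$ have the same objective value. So it suffices to show that
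\[ U_S-U_{j-1}\le\eta_j\,(|S|-|S_{j-1}|)\qquad\text{for all }S. \]
If $|S|>|S_{j-1}|$, this is \eqref{eq:eta}. If $j=1$, the only other set is $S_0$ itself. Let $j>1$. By induction, the inequality holds for all $S$ with $\eta_{j-1}$ in place of $\eta_j$. Taking $S=S_j$ shows that $\eta_j\le\eta_{j-1}$, and the case $|S|\le|S_{j-1}|$ follows.

Comparing $S_j$ with $S_j\setminus\{a\}$ now gives $U_j-U_{S_j\setminus\{a\}}\ge\eta_j$ for each $a\in S_j$. Sustainability follows from Lemma~\ref{lem:opt}(b,c).
\end{proof}

Let $\sigma_0$ always recommend arm $1$, and define
\[ \sigma_j=\Switch(\sigma_{j-1},\ \pi_{S_j},\ \eta_j,\ 3\tau),\qquad j=1,\dots,J. \]
Our policy is $\sigma=\sigma_J$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $\sigma_j$ is BIC, by Claim~\ref{cl:fee}, Lemma~\ref{lem:switch} and induction. Let $k_j=|S_j|-|S_{j-1}|\ge1$ and $\Delta_j=U_j-U_{j-1}=\eta_jk_j$. Define $L_0=0$ and
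\[ L_j=L_{j-1}+2\Delta_jT_0+24k_j\tau\Lambda+2\tau. \]
We show by induction that $\REW(\sigma_j,T)\ge TU_j-L_j$ for all $T$. This holds for $j=0$.

For $j\ge1$, condition on the switching round $\theta$ of $\sigma_j$, and let $m=\min\{\theta-1,T\}$. In the first $m$ rounds, the policy earns at least
\[ (1-\eta_j)\,\REW(\sigma_{j-1},m)\ \ge\ mU_{j-1}-L_{j-1}-\eta_jm. \]
In the remaining rounds it earns at least $(T-m)U_j-2\tau$, by Lemma~\ref{lem:opt}(a). So its reward is at least
\[ TU_j-L_{j-1}-2\tau-(\Delta_j+\eta_j)\,m. \]
By Lemma~\ref{lem:switch} and the inequality $\eta_j\le\Delta_j$,
\[ (\Delta_j+\eta_j)\,m\ \le\ 2\Delta_j\Big(T_0+\frac{12\tau\Lambda}{\eta_j}\Big)=2\Delta_jT_0+24k_j\tau\Lambda. \]
This completes the induction.

Finally, $\sum_j\Delta_j\le1$, $\sum_jk_j\le K$, $J\le K$, and $2\le3\ln2\le3\Lambda$. Thus $L_J\le2T_0+27K\tau\Lambda$. The theorem follows because $TU_J=TW\ge\OPT(T)$.
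\end{proof}

\xhdr{A lower bound.}
The logarithmic dependence on $s$ cannot be improved, even when all other parameters are constant.

\begin{claim}\label{cl:lower}
For each $q\in(0,1/50]$, there is an instance with two independent $\tfrac12$-resetting arms and a $(2,q/20)$-warm-up such that
\[ \BIC(T)\le\OPT(T)-n/40+8\qquad\text{for all }T\ge n:=\lfloor\log_{26}(1/q)\rfloor. \]
\end{claim}

\begin{proof}
Take two-state arms with $\rho=1/2$ and reward $0$ in the bad state. Arm $1$ is bad with probability $q$, and pays $1/2$ when good. Arm $2$ is good with probability $0.45$, and pays $1$ when good. Thus $0.49\le\mu_1\le0.5$ and $\mu_2=0.45$.

Consider the policy that recommends arm $1$, and then recommends arm $2$ exactly when arm $1$ was bad. It is BIC in these two rounds, with $g_1(1,2)\ge0.04$ and $g_2(2,1)\ge q/5$. Lemma~\ref{lem:warm} gives the warm-up.

Next, consider choosing arm $2$, and then choosing it again if it was good and choosing arm $1$ otherwise. This earns
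\[ 2\mu_1+(\mu_2-\mu_1)+\mu_2(0.725-\mu_1)\ \ge\ 2\mu_1+1/20 \]
in two rounds. So $W\ge\mu_1+1/40$.

Now fix a BIC policy, and let $x_t$ be the probability that it recommends arm $2$ by round $t$. If arm $2$ has not been chosen before round $t$, its posterior mean is $0.45$. The posterior mean of arm $1$ is then at least $0.49$, unless arm $1$ was bad in round $t-1$. Hence
\[ 0\le g_t(2,1)\le x_{t-1}+q-0.04\,(x_t-x_{t-1}-q). \]
This gives $x_t\le26x_{t-1}+26q$, and so $x_t\le1.04\,q\cdot26^t$. The first $n$ rounds therefore earn at most $n\mu_1+\sum_{t\le n}x_t\le n\mu_1+1.1$. By Lemma~\ref{lem:window}, the other rounds earn at most $(T-n)W+\tau$, while $\OPT(T)\ge TW-\tau$. The claim follows since $2\tau+1.1<8$.
\end{proof}

\subsection{Extension to arbitrary algorithms}

The policy of Theorem~\ref{thm:main} solves restless bandit problems exactly, which may be expensive. We now show how to start from any algorithm, such as a heuristic or an approximation algorithm. Resets are no longer assumed.

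\begin{theorem}\label{thm:blackbox}
Consider an instance with independent arms, and let $\varepsilon\in(0,1/2]$. Suppose we are given $\EX$, a $(T_0,s)$-warm-up, and an $n$-round policy $\pi$ that recommends only arms in $\EX$ and earns $nw$. There is a BIC policy $\sigma$ such that, for every $T$,
\[ \REW(\sigma,T)\ \ge\ (w-5\varepsilon)\,T-T_0-18nK\Lambda/\varepsilon. \]
It uses $\pi$ and the warm-up as black boxes. Its preprocessing and each of its rounds take a number of calls and arithmetic operations polynomial in $n$, $K$, $1/\varepsilon$, $\Lambda$ and the number of states per arm.
\end{theorem}

\begin{proof}
For $S\subseteq\EX$, define an $n$-round $S$-policy $\pi[S]$ that runs $\pi$ as follows. If $\pi$ requests an arm in $S$, recommend it and return the real outcome. If $\pi$ requests any other arm, return the outcome of a privately simulated independent copy of that arm. In such a round, recommend an arm of $\EX$ with the largest posterior mean given the real outcomes returned so far, and discard its outcome. These posterior means are computed by filtering each arm separately.

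Let $w(S)$ be the average reward per round of $\pi[S]$, and let $\bar g_S(a,b)$ be its average margin. Then $w(\EX)=w$. We claim that, for $a\in S$ and $b\in\EX\setminus\{a\}$,
\begin{equation}\label{eq:prune}
w(S\setminus\{a\})\ \ge\ w(S)-\bar g_S(a,b).
\end{equation}
Indeed, Lemma~\ref{lem:swap} applied to $\pi[S]$ gives a policy $\pi'$ whose average reward is the right-hand side. Under the natural coupling, $\pi'$ and $\pi[S\setminus\{a\}]$ give the same inputs to $\pi$. They make the same recommendation whenever $\pi$ requests an arm in $S\setminus\{a\}$. In other rounds, $\pi[S\setminus\{a\}]$ maximizes the posterior mean given the information that both policies use. This proves \eqref{eq:prune}.

\emph{Preprocessing.} Let $\eta=\varepsilon/K$, and start with $S=\EX$. Estimate $\bar g_S(a,b)$ by simulation for all $a\in S$ and $b\in\EX\setminus\{a\}$. If some estimate is below $2\eta$, delete the corresponding arm $a$ from $S$ and repeat. At most $K^3$ estimates are made. By Hoeffding's inequality, $O(\eta^{-2}\log(K/(\varepsilon s)))$ samples per estimate ensure that all errors are at most $\eta$, except with probability $\varepsilon s$.

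Suppose all errors are at most $\eta$. By \eqref{eq:prune}, each deletion costs at most $3\eta$, so the final set satisfies $w(S)\ge w-3\varepsilon$. It also satisfies $\bar g_S(a,b)\ge\eta$ for all $a\in S$ and $b\in\EX\setminus\{a\}$. Let $\pi^*$ repeat $\pi[S]$ in blocks of $n$ rounds, using fresh copies. An arm outside $S$ is recommended only when it has the largest posterior mean in $\EX$, so it satisfies condition (i). For $a\in S$, note that all but at most $2n$ rounds of a window $I$ lie in complete blocks. So the margins over $I$ sum to at least $\eta(|I|-2n)-2n\ge\eta|I|-4n$. Thus $\pi^*$ is $(\eta,4n)$-sustainable.

\emph{The policy.} With probability $\varepsilon$, follow the warm-up forever. Otherwise, do the preprocessing and run $\Switch(\text{warm-up},\pi^*,\eta,4n)$. All branches follow the warm-up through round $T_0$. Afterwards, the first branch contributes at least $\varepsilon s$ to the margins of each arm in $\EX$. Successful preprocessing contributes a nonnegative amount, by Lemma~\ref{lem:switch}. Failed preprocessing contributes at least $-\varepsilon s$. Hence the policy is BIC.

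With probability at least $1-2\varepsilon$, we take the second branch and preprocessing succeeds. Then $\pi^*$ starts after at most $T_0+16nK\Lambda/\varepsilon$ rounds. It earns at least $w-3\varepsilon$ per round, apart from an incomplete block of at most $n\le 2nK\Lambda/\varepsilon$ rounds. The bound follows.
\end{proof}

Taking $\pi$ to attain $\OPT(n)$, and letting $T\to\infty$, then $n\to\infty$ and $\varepsilon\to0$, we obtain the following.

\begin{corollary}\label{cor:zero}
For every non-degenerate instance with independent arms, $\lim_{T\to\infty}\BIC(T)/T=W$.
\end{corollary}

\section{Correlated Arms}\label{sec:corr}

Without independence, the feedback from one arm can no longer be simulated, because it may be informative about other arms. The switching subroutine still applies, and it identifies the long-run optimum.

Call an $n$-round policy \emph{BIC on average} if it recommends only arms in $\EX$ and $\sum_{t\le n}g_t(a,b)\ge0$ for all $a,b$. Let $A$ be the supremum of $\REW(\pi,n)/n$ over all $n$ and all such policies $\pi$.

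\begin{theorem}\label{thm:corr}
For every non-degenerate instance, $\lim_{T\to\infty}\BIC(T)/T=A$.
\end{theorem}

\begin{proof}
The first $T$ rounds of a BIC policy are BIC on average, so $\BIC(T)\le AT$. Conversely, let $\pi$ be an $n$-round policy that is BIC on average, and fix $\varepsilon\in(0,1)$. Let $\pi^*$ follow the warm-up with probability $\varepsilon$, and otherwise repeat $\pi$ in blocks. For distinct $a,b\in\EX$ and any window $I$,
\[ \sum_{t\in I}g_t^{\pi^*}(a,b)\ \ge\ \varepsilon s\,(|I|-T_0)-2n. \]
So $\pi^*$ is $(\varepsilon s,\,2n+T_0)$-sustainable. By Lemma~\ref{lem:switch}, some BIC policy switches to $\pi^*$ within a bounded number of rounds. Its long-run reward per round is at least $(1-\varepsilon)\REW(\pi,n)/n$.
\end{proof}

Corollary~\ref{cor:zero} says that $A=W$ for independent arms. In general, $A$ can be much smaller than $W$, even if all arms are strictly explorable.

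\begin{example}\label{ex:corr}
Fix $n\ge1$ and $q=(n+1)^{-2}$. Let $z_t$ be i.i.d.\ uniform on $\{1,2\}$. Independently, let $y_t\in\{0,1\}$ be i.i.d.\ with mean $q$. The state is
\[ \omega_t=(z_t,\dots,z_{t+n},\ y_t,\ y_{t+1}). \]
Arm $a\in\{1,2\}$ pays $\one\{z_t=a\}$, and reveals its reward and $y_{t+1}$. Arm $3$ pays $y_t$, and reveals the whole state.
\end{example}

\begin{claim}
In Example~\ref{ex:corr}, all arms are strictly explorable, and
\[ W\ge1-\frac1{n+1},\qquad A\le\frac12+\frac2{n+1}. \]
\end{claim}

\begin{proof}
Consider the policy that always recommends an arm with the largest posterior mean. It is BIC, and starts with arm $1$ or $2$. If $y_2=1$, arm $3$ is the unique best arm in round $2$. If also $y_3=0$, arm $z_3$ is the unique best arm in round $3$. So all arms are strictly explorable. Choosing arm $3$ once and then the correct arm $n$ times shows that $W\ge n/(n+1)$.

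Now fix a BIC policy. We have
\[ 0\le g_t(3,1)+g_t(3,2)=\E\big[(2y_t-1)\one\{a_t=3\}\big], \]
so $\Pr[a_t=3]\le2q$ in every round. Let $G$ be the event that arm $3$ is not chosen in any of the rounds $t-n,\dots,t$. For $a\in\{1,2\}$, the event $G\cap\{a_t=a\}$ is determined by random variables that are independent of $z_t$. Hence
\[ R_t\le\tfrac12\Pr[G]+1-\Pr[G]\le\tfrac12+2q(n+1). \]
The bound on $A$ follows from Theorem~\ref{thm:corr}.
\end{proof}

\end{document}
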